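# A short, computer-free proof that the absolute order is strongly Sperner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz and Gao proved that the absolute order is strongly Sperner for products of the groups $G(m,1,n)$ and irreducible finite Coxeter groups not of type $D$. Their proof goes through the classification and uses a computer for six exceptional groups. We give a short proof that treats all finite Coxeter groups at once, so it also proves their conjecture in type $D$. The main point is that a suitable determinantal random set of $k$ reflections, multiplied in random order, is a uniformly random element of rank $k$.

## 1. Introduction

Let $W\subset GL(V)$ be a finite real or complex reflection group, with set of reflections $T$. For $w\in W$, let $\ell(w)$ be the least number of reflections with product $w$. Let $c(w)=\operatorname{rank}(1-w)$ be the codimension of the fixed space $V^w$. Clearly $c\le \ell$. When $c=\ell$, the *absolute order* $\operatorname{Abs}(W)$ is defined by
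$$u\le v\iff \ell(u)+\ell(u^{-1}v)=\ell(v).$$
Its ranks are the nonempty sets $W_k=\{w:\ell(w)=k\}$. It is *strongly Sperner* if, for every $j$, no union of $j$ antichains is larger than the union of the $j$ largest ranks.

For $X\subseteq W$, put $\mu_k(X)=|X\cap W_k|/|W_k|$. An *up-set* of a poset is an upward closed subset.

**Theorem.** *Let $W$ be a direct product of finite Coxeter groups of any types and groups $G(m,1,n)$. Then $c=\ell$, and for every up-set $U$ of $\operatorname{Abs}(W)$,*
$$\mu_k(U)\le\mu_{k+1}(U)\qquad(0\le k<\max\ell).\tag{1}$$
*Consequently $\operatorname{Abs}(W)$ is strongly Sperner.*

The equality $c=\ell$ is well known for these groups, and it falls out of the proof.

### Previous results

Harper and Kim [HK] proved the strong Sperner property for symmetric groups. Harper, Kim and Livesay [HKL] treated types $A$, $B$ and $I_2(m)$. The most general result I know is that of Gaetz and Gao [GG, Theorem 1.1], which covers the groups above that have no factor of type $D$.

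Their proof treats $G(m,1,n)$, the dihedral groups and the exceptional groups separately. For each of $H_3,H_4,F_4,E_6,E_7,E_8$, a normalized flow on the poset of conjugacy classes is found by computer. Three theorems of Harper [Ha] then lift these flows, pass to products, and give the Sperner property. The product step also uses the factorization of the rank generating function. Type $D_n$ is left as [GG, Conjecture 1.2], checked by computer for $n\le8$.

### What is new

* One identity, Lemma 4, replaces the case analysis of Coxeter groups and all six computations. It is proved by evaluating a trace in two ways.
* The proof uses no classification and no flow theory. Direct products are handled by taking block diagonal matrices.
* Type $D$ is included with no extra work. Inequality (1) is the normalized matching property, which is equivalent to the existence of a normalized flow by the max-flow min-cut theorem. So the Theorem proves [GG, Conjecture 1.2(a)]. Part (b) follows because the Theorem covers all groups whose prefix and codimension orders agree [FG].

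### Standard facts used

Besides linear algebra and calculus, the proof uses three textbook facts.

**(F1)** (Newton.) If $\prod_i(1+\lambda_i z)=\sum_k\sigma_kz^k$ with all $\lambda_i>0$, then $\sigma_{k-1}\sigma_{k+1}\le\sigma_k^2$.

In (F2) and (F3), $W$ is a finite reflection group on a real Euclidean space $V$ of dimension $n$.

**(F2)** A point on no reflecting hyperplane has trivial stabilizer [Hu, §1.12].

**(F3)** (Chevalley [Ch]; see [Hu, Ch. 3].) Let $R=\bigoplus_d R_d$ be the quotient of $\mathbb R[V]$ by the ideal generated by the homogeneous invariants of positive degree. The ring $\mathbb R[V]^W$ is a polynomial ring on homogeneous generators of degrees $d_1,\dots,d_n$, with $d_1\cdots d_n=|W|=\dim R$. Moreover $\mathbb R[V]\cong\mathbb R[V]^W\otimes R$ as graded $W$-modules. Taking graded traces gives
$$\sum_d q^d\operatorname{tr}(w\mid R_d)=\frac{\prod_i(1-q^{d_i})}{\det(1-qw)}.$$

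## 2. Principal minors and the Sperner property

Let $K$ be a real positive semidefinite $N\times N$ matrix. For $S\subseteq[N]=\{1,\dots,N\}$, let $K_S$ be the principal submatrix indexed by $S$, with $\det K_\emptyset=1$. The number
$$Z_k=\sum_{|S|=k}\det K_S$$
is the coefficient of $z^k$ in $\det(I+zK)$. So it depends only on the eigenvalues of $K$, and it is positive exactly for $0\le k\le\operatorname{rank}K$. For such $k$, let $P_k$ be the probability measure on $k$-subsets given by $P_k(S)=\det K_S/Z_k$.

The following lemma is a special case of a result of Borcea, Brändén and Liggett [BBL, §4]. We prove it directly, by the inductive method of Feder and Mihail [FM].

**Lemma 1.** *If $\mathcal U$ is an up-set of subsets of $[N]$, then $P_k(\mathcal U)\le P_{k+1}(\mathcal U)$ for $0\le k<\operatorname{rank}K$.*

*Proof.* Replacing $K$ by $K+\varepsilon I$ and letting $\varepsilon\downarrow0$, we may assume that $K$ is positive definite. We induct on $N$. The cases $k=0$ and $k=N-1$ are trivial, so let $1\le k\le N-2$.

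Since $|S|$ is constant under $P_k$, the covariances of the event $\mathcal U$ with the $N$ events $\{i\in S\}$ sum to zero. Choose $i$ for which the covariance is nonnegative. Then
$$a:=P_k(\mathcal U\mid i\in S)\ \ge\ b:=P_k(\mathcal U\mid i\notin S).$$

We claim that $p:=P_k(i\in S)$ is at most $p':=P_{k+1}(i\in S)$. Let $u_1,\dots,u_N$ be orthonormal eigenvectors of $K$, with eigenvalues $\lambda_1,\dots,\lambda_N$. By Cramer's rule,
$$\sum_{S\not\ni i}z^{|S|}\det K_S=\det(I+zK)\,\big[(I+zK)^{-1}\big]_{ii}=\sum_j u_j(i)^2\prod_{l\ne j}(1+\lambda_lz).$$
Let $\sigma_{j,k}$ be the coefficient of $z^k$ in the last product. Since $Z_k=\sigma_{j,k}+\lambda_j\sigma_{j,k-1}$ for every $j$,
$$P_k(i\notin S)=\sum_j\frac{u_j(i)^2}{1+\lambda_j\,\sigma_{j,k-1}/\sigma_{j,k}}.$$
By (F1), this does not increase when $k$ is replaced by $k+1$. This proves the claim.

Conditioning on $i\notin S$ amounts to deleting row and column $i$ of $K$. Conditioning on $i\in S$ and removing $i$ amounts to lowering $k$ by one and passing to the Schur complement $K'$ of $K_{ii}$, because $\det K_S=K_{ii}\det K'_{S\setminus i}$. Both smaller matrices are positive definite. By induction,
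$$P_{k+1}(\mathcal U\mid i\in S)\ge a,\qquad P_{k+1}(\mathcal U\mid i\notin S)\ge b.$$
Hence $P_{k+1}(\mathcal U)\ge p'a+(1-p')b\ge pa+(1-p)b=P_k(\mathcal U)$. ∎

For a list $\mathbf t=(t_1,\dots,t_N)$ of reflections and $S=\{i_1<\dots<i_k\}$, write $t_S=t_{i_1}\cdots t_{i_k}$.

**Definition.** A *model* for $W$ is a finite nonempty family of pairs $(\mathbf t,K)$, where $\mathbf t$ is a list of $N$ reflections of $W$ and $K$ is a real positive semidefinite $N\times N$ matrix, such that:

* **(M1)** all the matrices $K$ have the same characteristic polynomial;
* **(M2)** if $\det K_S\ne0$, then $c(t_S)=|S|$;
* **(M3)** for every $w\in W$, the average over the family of $\sum_{S:\,t_S=w}\det K_S$ is $1$.

**Lemma 2.** *If $W$ has a model, then all conclusions of the Theorem hold for $W$.*

*Proof.* By (M2) and (M3), every $w$ is a product of $c(w)$ reflections, so $\ell=c$. Summing (M3) over $W_k$ and using (M1) and (M2) gives $Z_k=|W_k|$ for every matrix in the family.

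Fix a pair $(\mathbf t,K)$. Call $S$ *good* if $\det K_S\ne0$, that is, if $K_S$ is positive definite. Subsets of good sets are good. If $S$ is good and $i\in S$, then $t_{S\setminus i}$ and $t_S$ have lengths $|S|-1$ and $|S|$, and $t_{S\setminus i}^{-1}t_S$ is a conjugate of $t_i$. Thus $t_{S\setminus i}<t_S$, and $S\mapsto t_S$ preserves order on good sets.

Given an up-set $U\subseteq W$, let $\mathcal U$ be the up-set generated by the good sets $S$ with $t_S\in U$. Then a good set $S$ lies in $\mathcal U$ if and only if $t_S\in U$. Summing (M3) over $U\cap W_k$ shows that $\mu_k(U)$ is the average of $P_k(\mathcal U)$ over the family. So Lemma 1 gives (1).

The rest is the standard LYM argument (cf. [Kl]). Let $X$ be an antichain, and let $U_k$ be the up-set generated by its elements of rank at most $k$. Since $X\cap W_k$ is disjoint from $U_{k-1}$, inequality (1) gives
$$\mu_k(U_k)=\mu_k(U_{k-1})+\mu_k(X)\ge\mu_{k-1}(U_{k-1})+\mu_k(X).$$
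Starting from $\mu_0(U_0)=\mu_0(X)$, we obtain $\sum_k\mu_k(X)\le1$.

Thus, if $Y$ is a union of $j$ antichains, the numbers $\mu_k(Y)\in[0,1]$ have sum at most $j$. It follows that $|Y|=\sum_k\mu_k(Y)|W_k|$ is at most the sum of the $j$ largest $|W_k|$. ∎

## 3. A model for every finite Coxeter group

Let $W$ be a finite reflection group on a real Euclidean space $V$ of dimension $n$. For each $t\in T$, choose a root $\alpha_t$ with $|\alpha_t|^2=2$, so that $tx=x-\langle\alpha_t,x\rangle\alpha_t$.

The $W$-invariant function
$$e^{-|x|^2/2}\prod_{t\in T}|\langle\alpha_t,x\rangle|$$
tends to zero at infinity and attains a positive maximum. Let $O$ be the orbit of a maximizer. It avoids the reflecting hyperplanes, so $W$ acts simply transitively on $O$ by (F2). The gradient of the logarithm vanishes on $O$, which says that
$$x=\sum_{t\in T}\frac{\alpha_t}{\langle\alpha_t,x\rangle}\qquad(x\in O).\tag{2}$$

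**The model.** Take one pair $(\mathbf t,K)$ for each point $x\in O$ and each ordering $\mathbf t=(t_1,\dots,t_N)$ of $T$. Let $K$ be the Gram matrix of the vectors
$$\frac{\alpha_{t_1}}{\langle\alpha_{t_1},x\rangle},\ \dots,\ \frac{\alpha_{t_N}}{\langle\alpha_{t_N},x\rangle}.$$

These vectors do not depend on the signs of the roots. Replacing $x$ by $gx$ applies the isometry $g$ to them and permutes them. So (M1) holds.

The other two conditions follow from the next two lemmas. Let $\delta(w)$ be the product of the $c(w)$ nonzero complex eigenvalues of $1-w$.

**Lemma 3.** *Let $w=r_1\cdots r_k$ with $r_i\in T$, and let $G$ be the Gram matrix of $\alpha_{r_1},\dots,\alpha_{r_k}$. Then $\det G=\delta(w)$ if $c(w)=k$, and $\det G=0$ otherwise.*

*Proof.* Work in orthonormal coordinates. Let $A$ be the matrix with columns $\alpha_{r_i}$, and put $\beta_i=r_1\cdots r_{i-1}\alpha_{r_i}$. The vector $\beta_i-\alpha_{r_i}$ is a combination of $\alpha_{r_1},\dots,\alpha_{r_{i-1}}$. So the matrix with columns $\beta_i$ is $AQ$ for some unitriangular $Q$. Telescoping gives
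$$1-w=\sum_i r_1\cdots r_{i-1}(1-r_i)=\sum_i\beta_i\alpha_{r_i}^{\mathsf T}=AQA^{\mathsf T}.$$
Since $G=A^{\mathsf T}A$, the identity $\det(I+BC)=\det(I+CB)$ yields
$$\det\big(I_n+z(1-w)\big)=\det(I_k+zQG).$$
The left side has degree $c(w)\le k$ and leading coefficient $\delta(w)$. Compare the coefficients of $z^k$. ∎

**Lemma 4.** *If $c(w)=k$, then*
$$\frac1{|W|\,k!}\sum_{x\in O}\ \sum_{\substack{r_1,\dots,r_k\in T\\ r_1\cdots r_k=w}}\ \prod_{i=1}^k\frac1{\langle\alpha_{r_i},x\rangle^2}=\frac1{\delta(w)}.\tag{3}$$

*Proof.* The group acts on the space $\mathbb R^O$ of functions on $O$ by $(wf)(x)=f(w^{-1}x)$. Define an operator $L$ on this space by
$$(Lf)(x)=\sum_{t\in T}\frac{f(tx)-f(x)}{\langle\alpha_t,x\rangle^2}.$$
We compute the coefficient of $s^k$ in $\operatorname{tr}(e^{sL}w)$ in two ways.

*By walks.* In terms of matrix entries,
$$\operatorname{tr}(L^kw)=\sum_{x\in O}L^k(x,wx).$$
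Fix $x\in O$. The reflection $grg^{-1}$ has root $\pm g\alpha_r$, so the nonzero off-diagonal entries of $L$ are
$$L(gx,grx)=\langle\alpha_r,x\rangle^{-2}\qquad(g\in W,\ r\in T).$$
Expand $L^k(x,wx)$ as a sum over walks of $k$ steps from $x$ to $wx$. Since $w$ is not a product of fewer than $k$ reflections, no contributing walk uses a diagonal entry. The contributing walks are therefore
$$x,\ r_1x,\ r_1r_2x,\ \dots,\ r_1\cdots r_kx,\qquad\text{with } r_1\cdots r_k=w.$$
So the coefficient of $s^k$ is $|W|$ times the left side of (3).

*By polynomials.* Let $F_d\subseteq\mathbb R^O$ consist of the restrictions of polynomials of degree at most $d$, with $F_{-1}=0$. These spaces are $W$-stable, and $F_d=\mathbb R^O$ for large $d$ by interpolation.

Let $f$ be a homogeneous polynomial of degree $d$. Taylor's formula gives
$$f(tx)-f(x)=-\langle\alpha_t,x\rangle\,\langle\alpha_t,\nabla f(x)\rangle+\langle\alpha_t,x\rangle^2h_t(x),$$
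where $h_t$ is a polynomial of degree at most $d-2$ (zero if $d<2$). By (2) and Euler's identity, for $x\in O$ we have
$$(Lf)(x)=-\langle x,\nabla f(x)\rangle+\sum_th_t(x)=-d\cdot f(x)+\sum_th_t(x).$$
Thus $L$ preserves each $F_d$ and acts on $F_d/F_{d-1}$ as the scalar $-d$.

Restriction gives $W$-equivariant surjections $\mathbb R[V]_d\to F_d/F_{d-1}$. They kill all multiples of homogeneous invariants of positive degree, because invariants are constant on $O$. So they induce a surjection $R\to\bigoplus_dF_d/F_{d-1}$ of graded $W$-modules. Both sides have dimension $|W|$, so this is an isomorphism. By (F3),
$$\operatorname{tr}(e^{sL}w)=\sum_de^{-sd}\operatorname{tr}(w\mid R_d)=\frac{\prod_i(1-e^{-sd_i})}{\det(1-e^{-s}w)}.$$
As $s\to0$, the numerator is asymptotic to $|W|s^n$ and the denominator to $\delta(w)s^{n-k}$. So the coefficient of $s^k$ is $|W|/\delta(w)$. ∎

We can now finish checking the model. If $S$ selects the subword $(r_1,\dots,r_k)$ of $\mathbf t$, then
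$$\det K_S=\det G\cdot\prod_i\langle\alpha_{r_i},x\rangle^{-2},$$
with $G$ as in Lemma 3. That lemma gives (M2).

For (M3), fix $w$. Only subwords of length $k=c(w)$ contribute. Every factorization $w=r_1\cdots r_k$ into reflections has $\det G=\delta(w)\ne0$, so its factors are distinct. It therefore occurs as a subword in a fraction $1/k!$ of the orderings of $T$. Hence the average in (M3) is $\delta(w)$ times the left side of (3), and this product is $1$.

**Example.** For $W=S_3$, the set $O$ is the orbit of $\sqrt{3/2}\,(1,0,-1)$. The diagonal entries of $K$ are $\frac43,\frac43,\frac13$, so averaging over $O$ gives each transposition weight $1$. The $2\times2$ principal minors are $\frac43,\frac13,\frac13$. Their sum is $2$, and the random ordering divides it equally between the two $3$-cycles.

## 4. The groups $G(m,1,n)$

Here we use the coset factorization that also underlies [GG] and [HKL], with a direct proof that it is reduced.

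The group $G(m,1,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are $m$th roots of unity. Let $e_1,\dots,e_n$ be the standard basis of $V=\mathbb C^n$, and let $H_j$ be the subgroup fixing $e_{j+1},\dots,e_n$. In $H_j$, the vector $e_j$ has stabilizer $H_{j-1}$ and orbit $\{\zeta e_i:i\le j,\ \zeta^m=1\}$.

Each point $\zeta e_i\ne e_j$ of this orbit is the image of $e_j$ under a reflection in $H_j$. If $i=j$, scale $e_j$ by $\zeta$. If $i<j$, swap $e_j$ with $\zeta e_i$. In both cases fix the other basis vectors. Let $T_j$ be the set of these reflections. Then $T_j\cup\{1\}$ is a set of left coset representatives for $H_{j-1}$ in $H_j$. So every $w$ has a unique expression
$$w=r_n\cdots r_1,\qquad r_j\in T_j\cup\{1\}.\tag{4}$$

We claim that $c(ru)=c(u)+1$ for $r\in T_j$ and $u\in H_{j-1}$. Suppose $ruv=v$, so that
$$uv-v=r^{-1}v-v.$$
The left side has $j$th coordinate zero. The right side lies in the image of $1-r$, which is spanned by $e_j-re_j$, and this vector has nonzero $j$th coordinate. So both sides vanish, and $V^{ru}=V^u\cap V^r$. This is a hyperplane in $V^u$, because $e_j\in V^u\setminus V^r$. The claim follows. Hence $c(w)$ is the number of nonidentity factors in (4).

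The model consists of a single pair, so (M1) is trivial. Let $\mathbf t$ list $T_n$, then $T_{n-1}$, and so on. Let $K$ be block diagonal, with an all-ones block for each $T_j$. Then $\det K_S=1$ if $S$ meets each block at most once, and $\det K_S=0$ otherwise. The claim gives (M2), and the unique factorization (4) gives (M3).

## 5. Proof of the Theorem

Suppose that $W$ and $W'$ have models. For each pair $(\mathbf t,K)$ in the first and each pair $(\mathbf t',K')$ in the second, form the concatenated list $\mathbf t\mathbf t'$ and the block diagonal matrix $K\oplus K'$. Characteristic polynomials multiply, principal minors multiply, and codimensions add. So these pairs form a model for $W\times W'$.

By Sections 3 and 4, every group in the Theorem therefore has a model. Lemma 2 completes the proof. ∎

## Sources of ideas

Equation (2) describes the equilibrium of the Calogero–Moser system. The choice of $K$ was suggested by the known fact that the frequencies of small oscillations there are the degrees of $W$; see Corrigan and Sasaki [CS]. In type $A$, the operator $L$ is, up to normalization, the Polychronakos–Frahm spin chain Hamiltonian, whose equally spaced spectrum is known [Fr, Po]. It also arises as a limit of Dunkl jump processes [An]. The identification of $R$ with the associated graded space of functions on a regular orbit is classical. Weighted reflection factorizations are related to determinants in the matrix-tree theorems of Chapuy and Douvropoulos [CD]. No result from these five papers is assumed above.
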